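\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\EL}{\mathbf E}
\newcommand{\oP}{o_{\mathbf P}(1)}
\newcommand{\one}{\mathbf 1}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\rmd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Equivalence of eigenvalue and eigenphase statistics\\
of large quantum graphs}
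\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the spectrum of a quantum graph with the eigenphases of its
scattering matrix when the number of bonds grows and the bond lengths do not
approach a common value. For independent lengths with a fixed distribution we
find a necessary and sufficient condition for all local statistics to coincide.
It holds whenever either spectrum has random matrix statistics, and it fails
for star graphs. We also prove that random matrix statistics pass from the
eigenphases to the spectrum for all lengths of bounded ratio if and only if
the graphs are quantum ergodic.
\end{abstract}

\section{Introduction}

A quantum graph carries two spectra. One consists of the wave numbers of the
Laplace operator, the other of the eigenphases of the unitary bond scattering
matrix. Since the work of Kottos and Smilansky \cite{KS}, large well-connected
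graphs have been expected to show random matrix statistics. This expectation
concerns the first spectrum, while much of the analysis, for example in
\cite{Tan,GA}, deals with the second. Surveys can be found in \cite{GS,BG}.

Berkolaiko and Winn \cite[Theorem 3.1]{BW} proved that, on a fixed graph, the
two spacing distributions have the same limit as the spread
$\Delta L=L_{\max}-L_{\min}$ of the bond lengths tends to zero. Alon and Vinzant
\cite{AV} extended this to Lee--Yang polynomials and showed that the spacing
distribution depends continuously on rationally independent lengths. An exact
formula expressing averages over the secular manifold through eigenphases
appears in \cite[Theorem 4.10]{ABB}. All of these results concern a single
graph. Universality is a statement about growing graphs, and in that limit one
would like to keep $\Delta L$ fixed.

Here we determine when this can be done. For independent random lengths the two
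statistics are equivalent precisely when eigenvectors whose eigenphases are a
few mean spacings apart do not concentrate on the same bonds. Spectral rigidity
forces this condition. Hence, with no assumption on the graphs or their
scattering matrices, one spectrum has random matrix statistics if and only if
the other does. If the lengths are arbitrary rather than random, the transfer
of random matrix statistics is equivalent to quantum ergodicity. Examples show
that both conditions can fail, however small the fixed spread may be.

Section~\ref{sec:def} defines the statistics and Section~\ref{sec:results}
states the results. Section~\ref{sec:tools} studies the statistics as functions
of the lengths. The theorems and the examples are proved in
Section~\ref{sec:appl}.

\section{Two spectra of a quantum graph}\label{sec:def}

\subsection{Eigenvalues and eigenphases}

Consider a graph with $B$ bonds and a $2B\times2B$ unitary bond scattering
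matrix $S$, independent of the wave number as in \cite{BW}. Let $Q_b$ be the
projection onto the two directed copies of the bond $b$. We identify $x\in\C^B$
with the diagonal matrix $\sum_bx_bQ_b$ and write
\[
 U(x)=\rme^{\rmi x}S,\qquad \bar x=\frac1B\sum_bx_b,\qquad
 \|x\|=\frac1B\sum_b|x_b|,\qquad \one=(1,\dots,1),\qquad \kappa=\frac\pi B .
\]
The bond lengths $L=(L_1,\dots,L_B)$ are always rationally independent. The
\emph{$\lambda$-spectrum} consists of the roots $\lambda_j$ of
$\det(I-U(\lambda L))=0$. The \emph{$\theta$-spectrum} at $x\in\R^B$ consists of
the real $\theta_j$ for which $\rme^{\rmi\theta_j}$ is an eigenvalue of $U(x)$.
Both are listed in increasing order with multiplicity, so that
$\theta_{j+2B}=\theta_j+2\pi$. Their mean spacings are $\kappa/\bar L$ and
$\kappa$.

Following Barra and Gaspard \cite{BaGa}, we use the equidistribution of
$\lambda L$ modulo $2\pi$ to replace averages over $\lambda$ by averages over a
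uniform point $x\in(\R/2\pi\Z)^B$. These are denoted by $\E$.

\subsection{Spectral statistics}

For $\ell\in(0,\infty)^B$ let $\Pi_\ell$ be the point process of the roots
$t\in\R$ of
\[
 \det\bigl(I-U(x+\kappa t\ell)\bigr)=0,
\]
counted with multiplicity. It is stationary with intensity $\bar\ell$. We put
\[
 \Pi_\lambda=\Pi_{L/\bar L},\qquad \Pi_\theta=\Pi_{\one}.
\]
At $x=\lambda L$ their points are $\bar L(\lambda_j-\lambda)/\kappa$ and
$-\theta_j/\kappa$. Thus they are the two unfolded spectra seen from a typical
wave number. The \emph{number variances} $\Sigma^2_\lambda(s)$ and
$\Sigma^2_\theta(s)$ are the variances of $\Pi_\lambda(0,s]$ and
$\Pi_\theta(0,s]$. The \emph{$r$-th spacing distributions} are
\[
 P^{(r)}_\lambda[h]=\lim_{n\to\infty}\frac1n\sum_{j=1}^n
 h\Bigl(\frac{\bar L(\lambda_{j+r}-\lambda_j)}\kappa\Bigr),\qquad
 P^{(r)}_\theta[h]=\E\,\frac1{2B}\sum_{j=1}^{2B}
 h\Bigl(\frac{\theta_{j+r}-\theta_j}\kappa\Bigr).
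\]
For $r=1$ these are the functionals of \cite{BW}, rescaled to mean one.

Point processes converge in distribution with respect to the vague topology,
and $\dist$ is a metric for this convergence. The laws of stationary processes
of intensity at most one form a compact set, so the choice of metric does not
matter. A stationary process has no fixed atoms, so its convergence entails
that of the counts in intervals. We call a stationary process $\Pi$
\emph{incompressible} if $\Var\Pi(0,s]=o(s)$ as $s\to\infty$. The bulk processes
of the GOE, GUE and GSE are simple and incompressible, since their number
variance is $O(\log s)$ \cite{Meh}.

\subsection{Eigenvector quantities}

Let $\psi_j=\psi_{j+2B}$ be orthonormal eigenvectors of $U(x)$ belonging to the
$\theta_j$, and let $w_j(b)=\langle\psi_j,Q_b\psi_j\rangle$. Outside the zero set
of a nonzero trigonometric polynomial, the number of distinct eigenvalues is
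maximal. At such $x$ no eigenvalue splits when $x_b$ varies, so $Q_b$
compresses to a scalar on every eigenspace. Hence $w_j(b)$ is almost surely
independent of the choice of basis.

With $s_{jk}=(\theta_k-\theta_j)/\kappa$, we define the \emph{overlap}
\begin{equation}\label{eq:Omega}
 \Omega=\E\,\frac1{2B}\sum_{j=1}^{2B}\sum_{k\in\Z}
 \frac{s_{jk}^2}{1+s_{jk}^4}\sum_{b=1}^Bw_j(b)w_k(b).
\end{equation}
We also use the inverse participation ratio and, for $v\in\R^B$, the mean size
of the diagonal matrix elements of $v$:
\[
 \mathcal I=\E\,\frac1{2B}\sum_{j=1}^{2B}\sum_bw_j(b)^2,\qquad
 A(v)=\E\,\frac1{2B}\sum_{j=1}^{2B}|\langle\psi_j,v\psi_j\rangle| .
\]
None of these involves the lengths. A sequence of graphs with $B\to\infty$ is
\emph{quantum ergodic} if $A(v)\to0$ for every sequence of vectors $v$ with
$\bar v=0$ and uniformly bounded entries.

\section{Main results}\label{sec:results}

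Limits are taken along an arbitrary sequence of graphs and scattering matrices
with $B\to\infty$.

\subsection{Independent lengths}

In this subsection the $L_b$ are independent, with a common atomless
distribution on $(0,\infty)$ which has finite mean and does not depend on $B$.
They are almost surely rationally independent. The statistics of the
$\lambda$-spectrum are those of one realisation of the lengths, and $\oP$ denotes
a function of $L$ that tends to zero in probability.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega\to0$.
\item[(b)] $\dist(\Pi_\lambda,\Pi_\theta)=\oP$.
\item[(c)] $P^{(r)}_\lambda[h]-P^{(r)}_\theta[h]=\oP$ for every $r\ge1$ and every
bounded continuous $h$.
\item[(d)] $\Sigma^2_\lambda(s)-\Sigma^2_\theta(s)=\oP$ for every $s>0$.
\end{enumerate}
\end{theorem}

In particular, equivalence for one distribution of the lengths implies
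equivalence for all of them. In the case relevant to quantum chaos nothing
needs to be checked.

\begin{corollary}\label{cor:rmt}
Let $\Pi$ be incompressible, for instance the GOE, GUE or GSE bulk process. Then
$\Pi_\theta\to\Pi$ if and only if $\dist(\Pi_\lambda,\Pi)=\oP$, and in that case
(a)--(d) hold. They also hold whenever $\mathcal I\to0$.
\end{corollary}

When the statistics differ, the $\lambda$-spectrum is the less rigid one.

\begin{theorem}\label{thm:order}
(i) For every $s>0$, every $r\ge1$ and every convex Lipschitz $h$,
\[
 \Sigma^2_\lambda(s)\ge\Sigma^2_\theta(s)+\oP,\qquad
 P^{(r)}_\lambda[h]\ge P^{(r)}_\theta[h]+\oP .
\]
(ii) For star graphs with Kirchhoff conditions and $h(u)=-\min(u,1)$ there is
$c>0$, depending on the distribution of the lengths, such that
$P^{(1)}_\lambda[h]\ge P^{(1)}_\theta[h]+c+\oP$.
\end{theorem}

Thus the limit $\Delta L\to0$ of \cite{BW} cannot simply be replaced by
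$B\to\infty$, even for nearest neighbour spacings.

\subsection{Arbitrary lengths}

We begin with a form of \cite[Theorem 3.1]{BW} that is uniform in the graph.

\begin{proposition}\label{prop:rate}
For every graph, all lengths, every $r\ge1$ and every $h\in C^2[0,\infty)$,
\[
 \bigl|P^{(r)}_\lambda[h]-P^{(r)}_\theta[h]\bigr|
 \le A(L/\bar L-\one)\int_0^\infty s|h''(s)|\,\rmd s,
 \qquad A(L/\bar L-\one)\le\frac{\Delta L}{\bar L}.
\]
\end{proposition}

Quantum ergodicity can therefore take the place of $\Delta L\to0$. The main
content of the next theorem is the converse.

\begin{theorem}\label{thm:all}
Suppose that $\Pi_\theta$ converges to a simple incompressible process $\Pi$, and
fix $K>1$. Then $\Pi_\lambda\to\Pi$ for every choice of lengths with
$L_{\max}/L_{\min}\le K$ if and only if the graphs are quantum ergodic.
\end{theorem}

Unlike condition (a), quantum ergodicity does not follow from random matrix
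statistics.

\begin{proposition}\label{prop:path}
There are path graphs for which $\Pi_\theta$ converges to the GUE bulk process,
while for every $K>1$ there are lengths with $L_{\max}/L_{\min}\le K$ for which
$\Pi_\lambda$ does not.
\end{proposition}

\section{Main tools}\label{sec:tools}

\subsection{The counting function}

Write $\det S=\rme^{\rmi\vartheta}$, and let $\hat\theta_j(x)\in[0,2\pi)$ be the
$2B$ eigenphases of $U(x)$. For $x,y\in\R^B$ define the integers
\[
 F(x)=\frac1{2\pi}\Bigl(\vartheta+2\sum_bx_b-\sum_j\hat\theta_j(x)\Bigr),
 \qquad Z(y)=F(x+\kappa y)-F(x).
\]
The function $F(x)-\pi^{-1}\sum_bx_b$ is bounded and periodic. Hence $Z(y)$ is a
random variable on the torus, $\E Z(y)=\bar y$, and $F(x+2\pi e_b)=F(x)+2$ for each
coordinate vector $e_b$.

\begin{lemma}\label{lem:count}
(i) $F$ is nondecreasing in each variable, and $Z(s\ell)=\Pi_\ell(0,s]$ for
$s>0$.

(ii) $\E|Z(y)-Z(y')|\le A(y-y')\le\|y-y'\|$.

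(iii) If $h$ is convex, then $\E h(Z(y))$ is convex in each $y_b$ separately.
\end{lemma}

\begin{proof}
Along a line $u\mapsto x+\kappa uv$ we can relabel the eigenphases and choose the
eigenvectors so that both are analytic. As in \cite[Lemma 4.1]{BW},
\begin{equation}\label{eq:vel}
 \theta_j'(u)=\kappa\langle\psi_j(u),v\psi_j(u)\rangle .
\end{equation}
These derivatives add up to $2\kappa\sum_bv_b$. Therefore, with a constant
independent of $u$ and $\alpha$,
\[
 F(x+\kappa uv+\alpha\one)=\sum_{j=1}^{2B}
 \Bigl\lfloor\frac{\theta_j(u)+\alpha}{2\pi}\Bigr\rfloor+\text{const}.
\]
This proves (i). It also shows that the average over $\alpha\in[0,2\pi]$ of
$|F(x+\kappa v+\alpha\one)-F(x+\alpha\one)|$ is at most
\[
 \frac1{2\pi}\sum_j|\theta_j(1)-\theta_j(0)|
 \le\int_0^1\frac1{2B}\sum_j|\langle\psi_j(u),v\psi_j(u)\rangle|\,\rmd u .
\]
Take $v=y-y'$ and average over $x$. Translation invariance gives the first
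inequality in (ii). The second follows from $\sum_{j=1}^{2B}w_j(b)=2$.

For (iii) let $\delta>0$, $\xi=Z(y+\delta e_b)-Z(y)$ and
$\xi'=F(x)-F(x-\kappa\delta e_b)$. Both are nonnegative. By translation
invariance, $Z(y)+\xi'$ has the law of $Z(y+\delta e_b)$, and $Z(y)+\xi+\xi'$ has
the law of $Z(y+2\delta e_b)$. The second difference of $\E h(Z(y))$ is thus
\[
 \E\bigl[h(Z(y)+\xi+\xi')-h(Z(y)+\xi)-h(Z(y)+\xi')+h(Z(y))\bigr]\ge0 .
\]
A locally bounded midpoint convex function is convex.
\end{proof}

Spacings are recovered from counts by the Palm--Khinchin relation. Put
$G_r(y)=\E(r-Z(y))_+$.

\begin{lemma}\label{lem:palm}
$P_\lambda^{(r)}$ and $P_\theta^{(r)}$ are compactly supported probability measures
with mean $r$. For $s\ge0$,
\[
 P^{(r)}_\lambda[(\,\cdot-s)_+]=G_r(sL/\bar L),\qquad
 P^{(r)}_\theta[(\,\cdot-s)_+]=G_r(s\one).
\]
\end{lemma}

\begin{proof}
Let $t_j$ be the points of $\Pi_\ell$ at a given $x$, in increasing order. Their
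spacings are bounded, because $Z(s\ell)-s\bar\ell$ is bounded. The number of $j$
with $t_j\le t<t_{j+r}-s$ equals $(r-\Pi_\ell(t,t+s])_+$. If $\bar\ell=1$, the mean
of this quantity over $t$ is therefore the mean of $(t_{j+r}-t_j-s)_+$ over $j$.
For $\ell=\one$ we average this over $x$. For $\ell=L/\bar L$ we take $x=0$ and use
Weyl's equidistribution theorem. It applies because $Z(s\ell)$ is bounded, and
is continuous in $x$ outside two translates of the closed null set
$\{\det(I-U(x))=0\}$. Finally, the constants and the functions $(\,\cdot-s)_+$
span a dense subspace of $C[0,T]$ for every $T$.
\end{proof}

\subsection{Spectral measures of the bonds}

We write $\hat f(\tau)=\int f(t)\rme^{\rmi\tau t}\rmd t$ and
$\mu(f)=\int f\,\rmd\mu$. Recall that a holomorphic function $g$ on the upper
half-plane, with $\im g\ge0$ and bounded on $\rmi[1,\infty)$, has a unique
representation
\begin{equation}\label{eq:nev}
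 g(z)=d+\int\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)\mu(\rmd t),
 \qquad d\in\R,\quad\mu\ge0.
\end{equation}
Locally uniform convergence of such functions implies vague convergence of
their measures.

If $y\in\C^B$ and $\min_b\im y_b\ge\kappa\eta>0$, then $U(y)$ has norm at most
$\rme^{-\kappa\eta}$. The function
\[
 M_b(y)=\frac{\rmi\kappa}2\tr Q_b\frac{I+U(y)}{I-U(y)}
 =\rmi\kappa+\rmi\kappa\sum_{n\ge1}\tr Q_bU(y)^n
\]
then satisfies
\begin{equation}\label{eq:Mbound}
 \im M_b(y)>0,\qquad
 |M_b(y)-\rmi\kappa|\le\frac{2\kappa}{\rme^{\kappa\eta}-1}\le\frac2\eta .
\end{equation}
For real $x$, let $\mu_b=\mu_b^{x,\ell}$ be the measure representing
$z\mapsto M_b(x+\kappa z\ell)$. This function is meromorphic, and on the real
axis it equals $-\frac\kappa2\sum_{j=1}^{2B}w_j(b)\cot(\theta_j/2)$. Computing
residues with \eqref{eq:vel}, we see that each point of $\Pi_\ell$ contributes to
$\mu_b$ an atom of mass
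$\langle\psi,Q_b\psi\rangle/\langle\psi,\ell\psi\rangle$, where $\psi$ is the
eigenvector on the corresponding analytic branch. In particular,
\begin{equation}\label{eq:decomp}
 \Pi_\ell=\sum_b\ell_b\,\mu_b^{x,\ell},\qquad
 \mu_b^{x,\one}=\sum_{j\in\Z}w_j(b)\,\delta_{-\theta_j/\kappa}.
\end{equation}

Next we need a version of the trace formula \cite{KS}. Let $m$ run over nonzero
vectors with nonnegative integer entries, let $|m|=\sum_bm_b$, and define $c_m$ by
\[
 \frac1n\tr U(x)^n=\sum_{|m|=n}c_m\rme^{\rmi m\cdot x}.
\]
Then $|c_m|\le2B$. Also $c_m=0$ unless some closed walk traverses each bond $b$
exactly $m_b$ times.

\begin{lemma}\label{lem:trace}
Let $f$ be real and continuous, with $f(t)=O(t^{-2})$ and with $\hat f$ decaying
faster than any power. Then
\begin{equation}\label{eq:trace}
 \mu_b(f)=\frac1B\Bigl(\hat f(0)+\re\sum_mm_bc_m\rme^{\rmi m\cdot x}
 \hat f(\kappa m\cdot\ell)\Bigr).
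\end{equation}
Moreover,
\begin{equation}\label{eq:V}
 V(y):=\E Z(y)^2=\bar y^2+\frac1{\pi^2}\sum_m|c_m|^2
 \bigl(1-\cos(\kappa m\cdot y)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Differentiation in $x_b$ gives
$\tr Q_bU^n=\sum_{|m|=n}m_bc_m\rme^{\rmi m\cdot x}$. So the Poisson integral of
$\mu_b$ at $z=t+\rmi\eta$ is
$B^{-1}(1+\re\sum_mm_bc_m\rme^{\rmi m\cdot(x+\kappa z\ell)})$. Integrate against
$f(t)$ and let $\eta\to0$. Dominated convergence applies on both sides, since
$\mu_b$ has bounded mass on unit intervals and \eqref{eq:trace} converges
absolutely. Next, the Fourier series of the sawtooth function gives, in $L^2$
of the torus,
\[
 F(x)-\frac1\pi\sum_bx_b=\text{const}+\frac1\pi\im\sum_mc_m\rme^{\rmi m\cdot x}.
\]
Parseval's identity now yields \eqref{eq:V}.
\end{proof}

For $f$ and $g$ as in the lemma it follows that
\begin{equation}\label{eq:cov}
 \Cov(\mu_a(f),\mu_b(g))=\frac1{2B^2}\re\sum_mm_am_b|c_m|^2
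 \hat f(\kappa m\cdot\ell)\overline{\hat g(\kappa m\cdot\ell)} .
\end{equation}
It also follows that the average of $\mu_b$ over the single variable $x_b$ is
$B^{-1}\rmd t$. This allows us to bound moments by the resampling argument of
Combes, Germinet and Klein \cite{CGK}.

\begin{lemma}\label{lem:mom}
For $Z=\Pi_\ell(0,s]$ and $k\ge0$ we have
$\E Z^{k+1}\le s\bar\ell\,\E(Z+2)^k$. In particular $\Var Z\le2s\bar\ell$, and each
moment of $Z$ is bounded in terms of $s\bar\ell$ alone.
\end{lemma}

\begin{proof}
Let $Z_b$ be the value of $Z$ when $x_b$ is replaced by an independent copy.
Increasing $x_b$ by at most $2\pi$ increases $F$ by $0$, $1$ or $2$, so
$Z\le Z_b+2$. By \eqref{eq:decomp},
$\E Z^{k+1}\le\sum_b\ell_b\,\E[\mu_b(0,s](Z_b+2)^k]$. In the $b$-th term, average
over $x_b$ first.
\end{proof}

Consequently, if $\bar\ell=1$ and $\Pi_\ell\to\Pi$, then all moments of
$\Pi_\ell(0,s]$ converge to those of $\Pi(0,s]$.

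\subsection{Overlaps and second derivatives}

Let $\varphi(t)=(1+t^2)^{-2}$ and $\chi=\varphi*\varphi$. Then
$\hat\varphi(\tau)=\frac\pi2(1+|\tau|)\rme^{-|\tau|}$, and $\chi(s)$ lies between
two positive multiples of $(1+s^4)^{-1}$. For a measure $\mu\ge0$ put
\[
 q(\mu)=\iint(t-s)^2\varphi(t)\varphi(s)\,\mu(\rmd t)\mu(\rmd s),
 \qquad\text{and let}\qquad \Omega_b(\ell)=\E\,q(\mu_b^{x,\ell}).
\]
Note that $q(\mu)=0$ exactly when $\mu$ is supported on at most one point. Since
$(t-s)^2\le(1+t^2)(1+s^2)$,
\begin{equation}\label{eq:q}
 q(\mu)\le\Bigl(\int\frac{\mu(\rmd t)}{1+t^2}\Bigr)^2 .
\end{equation}

\begin{lemma}\label{lem:overlap}
There is an absolute constant $C$ such that, for every integer $n\ge1$,
\[
 C^{-1}\Omega\le\sum_b\Omega_b(\one)\le C\Omega,\qquad
 \Omega\le C\Bigl(\frac{\Sigma^2_\theta(n)}n+\frac nB\Bigr),\qquad
 \Omega\le C\sqrt{\mathcal I}.
\]
\end{lemma}

\begin{proof}
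The shift $x\mapsto x+\kappa t\one$ translates the eigenphases and preserves the
eigenvectors. Averaging over $t\in[0,2B]$ shows that $\sum_b\Omega_b(\one)$ is
given by \eqref{eq:Omega} with $\chi(s_{jk})$ in place of $(1+s_{jk}^4)^{-1}$.
This proves the first claim. By \eqref{eq:q}, Minkowski's inequality and
stationarity, we then have
\begin{equation}\label{eq:unit}
 \Omega\le C\sum_b\E\,\mu_b(0,1]^2\le\frac Cn\sum_b\E\,\mu_b(0,n]^2 .
\end{equation}
For $f=g$ every term of \eqref{eq:cov} is nonnegative. Approximating an
indicator by smooth functions, we get $\Cov(\mu_a(0,n],\mu_b(0,n])\ge0$ for all
$a,b$. Hence $\sum_b\Var\mu_b(0,n]\le\Sigma_\theta^2(n)$. As $\E\mu_b(0,n]=n/B$,
the second claim follows.

Finally, let $Z=\Pi_\theta(0,1]$, and let $Y\le Z$ be the sum of $\sum_bw_j(b)^2$
over the points in $(0,1]$. Then $\E Y=\mathcal I$ and
$\sum_b\mu_b(0,1]^2\le ZY\le Z^{3/2}Y^{1/2}$. The third claim follows from
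\eqref{eq:unit}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:mom}.
\end{proof}

A relation between the growth of the number variance and eigenvector
correlations was proposed for disordered conductors in \cite{CKL}.

The overlaps enter our problem as second derivatives with respect to the
lengths. For real $f\in C_c^\infty(\R)$ put
\[
 \Phi_f(\ell)=\E\,\rme^{\rmi\Pi_\ell(f)},\qquad
 W(\ell)=\int_\R V(s\ell)\chi(s)\,\rmd s .
\]

\begin{lemma}\label{lem:deriv}
The functions $\Phi_f$ and $W$ are smooth on $(0,\infty)^B$. With $C_f$ depending
only on $f$,
\[
 |\partial_{\ell_b}\Phi_f|\le\frac{C_f}B,\qquad
 |\partial_{\ell_b}^2\Phi_f|\le C_f\,\Omega_b(\ell),\qquad
 \partial_{\ell_b}^2W=2\Omega_b(\ell).
\]
\end{lemma}

\begin{proof}
For functions in $C_c^\infty$ the series \eqref{eq:trace} may be differentiated
term by term in $x$ and $\ell$. Let $X=\Pi_\ell(f)$ and $g\in C_c^\infty$. Using
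\eqref{eq:decomp}, $\widehat{f'}=-\rmi\tau\hat f$ and
$\widehat{tg}=-\rmi\hat g'$, we find
\[
 \kappa\,\partial_{x_b}X=-\mu_b(f'),\qquad
 \partial_{\ell_b}X=-\mu_b(tf'),\qquad
 \partial_{\ell_b}\mu_b(g)=\kappa\,\partial_{x_b}\mu_b(tg).
\]
Thus $|\partial_{\ell_b}\Phi_f|\le\E\mu_b(|tf'|)=B^{-1}\int|tf'|$. Differentiating
again and integrating by parts in $x_b$ gives
\begin{align*}
 \partial_{\ell_b}^2\Phi_f
 &=\E\,\rme^{\rmi X}\bigl[-\rmi\kappa\,\partial_{x_b}\mu_b(t^2f')-\mu_b(tf')^2\bigr]
 =\E\,\rme^{\rmi X}\bigl[\mu_b(t^2f')\mu_b(f')-\mu_b(tf')^2\bigr]\\
 &=\frac12\,\E\,\rme^{\rmi X}\iint(t-s)^2f'(t)f'(s)\,\mu_b(\rmd t)\mu_b(\rmd s).
\end{align*}
The second bound follows, since $|f'|$ is at most a multiple of $\varphi$.

By \eqref{eq:V},
$W=-\hat\chi''(0)\bar\ell^2+\pi^{-2}\sum_m|c_m|^2(\hat\chi(0)-\hat\chi(\kappa m\cdot\ell))$.
Hence
\[
 \partial_{\ell_b}^2W=-\frac2{B^2}\hat\chi''(0)
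 -\frac1{B^2}\sum_mm_b^2|c_m|^2\hat\chi''(\kappa m\cdot\ell).
\]
On the other hand,
$\Omega_b=2\E[\mu_b(t^2\varphi)\mu_b(\varphi)-\mu_b(t\varphi)^2]$. We evaluate this
by \eqref{eq:trace} and \eqref{eq:cov}. Since
$2(\hat\varphi''\hat\varphi+\hat\varphi'^{\,2})=\hat\chi''$, the result is half of the
last display.
\end{proof}

\subsection{The main proposition}

Lemma~\ref{lem:deriv} involves the overlaps at general lengths, whereas $\Omega$
refers to equal lengths. The next statement connects the two, uniformly in the
graph.

\begin{proposition}\label{prop:main}
For every $K\ge1$ and $\epsilon>0$ there is $C=C(K,\epsilon)$ such that, for every
$B$, every $S$, every bond $b$ and all $\ell,\ell'\in[K^{-1},K]^B$,
\[
 \Omega_b(\ell')\le\frac{\pi\epsilon}B+C\,\Omega_b(\ell).
\]
\end{proposition}

\begin{proof}
We prove the pointwise inequality
\begin{equation}\label{eq:pointwise}
 q(\mu_b^{x,\ell'})\le\epsilon\im M_b(x+\rmi\kappa\ell')
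 +C\int_0^1q(\mu_b^{x+\kappa u\ell',\,\ell})\,\rmd u .
\end{equation}
The proposition follows by averaging, because
$\E M_b(x+\rmi\kappa\ell')=\rmi\kappa$.

Suppose that for each $n$ the inequality fails with $C=n$, for some
$B,S,b,x,\ell,\ell'$ depending on $n$. With these data define
\[
 g_n(z,u)=M_b(x+\kappa z\ell+\kappa u\ell')
\]
on the open convex set $\mathcal D=\{(z,u)\in\C^2:\eta(z,u)>0\}$, where
\[
 \eta(z,u)=\min\{a\im z+a'\im u:\ a,a'\in[K^{-1},K]\}.
\]
This set contains the points with $\im z>0$ and $u\in\R$, and those with $z=0$
and $\im u>0$. For a function \eqref{eq:nev} we write $q[g]=q(\mu)$. Then
\eqref{eq:q} reads $q[g]\le(\im g(\rmi))^2$, and the failure of
\eqref{eq:pointwise} gives
\[
 \epsilon\im g_n(0,\rmi)+n\int_0^1q[g_n(\cdot,u)]\,\rmd u
 <q[g_n(0,\cdot)]\le(\im g_n(0,\rmi))^2\le(\pi+2K)^2 .
\]
Therefore $\im g_n(0,\rmi)>\epsilon$ and $q[g_n(0,\cdot)]>\epsilon^2$, while the
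integral tends to zero.

\emph{Passing to a limit.} By \eqref{eq:Mbound} and Montel's theorem, along a
subsequence $\kappa\to\kappa_*\in[0,\pi]$ and $g_n\to g$ locally uniformly on
$\mathcal D$, with
\begin{equation}\label{eq:gbound}
 |g-\rmi\kappa_*|\le2/\eta .
\end{equation}
By the minimum principle, $\im g>0$ on $\mathcal D$. Consider the slice $z=0$, or
a slice with $u$ real and fixed. The representing measures, multiplied by
$(1+t^2)^{-1}$, converge vaguely. Their total masses are the imaginary parts of
the functions at $\rmi$. This is true of the limit as well, since by
\eqref{eq:gbound} it has the form \eqref{eq:nev}. So these finite measures
converge weakly. The kernel $(t-s)^2/((1+t^2)(1+s^2))$ is bounded and continuous,
so $q$ converges too. With Fatou's lemma we obtain
\begin{equation}\label{eq:limit}
 q[g(0,\cdot)]\ge\epsilon^2,\qquad q[g(\cdot,u)]=0
 \quad\text{for almost every }u\in[0,1].
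\end{equation}

\emph{Identifying the limit.} For these $u$ we have $g(z,u)=d+a/(p-z)$ with real
$d,a,p$ depending on $u$. Letting $z\to\rmi\infty$ in \eqref{eq:gbound} gives
$d=\rmi\kappa_*$, so $d=0$. Thus $-1/g(z,u)$ is affine in $z$, with real
coefficients. By the identity theorem, applied first in $u$ for fixed $z$, we
have $\partial_z^2(1/g)=0$ throughout $\mathcal D$.

For each $u\in\C$ the section of $\mathcal D$ is a half-plane $\im z>y(u)$, with
$|y(u)|\le K^2|u|$. Hence
\[
 -1/g(z,u)=\alpha(u)z+\beta(u)
\]
with $\alpha$ and $\beta$ entire. The imaginary part is positive on each of these
half-planes. This forces $\alpha(u)\in[0,\infty)$ for all $u$, so $\alpha$ is
constant. It also gives $\im\beta(u)\ge-\alpha K^2|u|$. By the
Borel--Carath\'eodory theorem, $\beta(u)=\beta_0+\beta_1u$. The coefficients are
real, because $\beta$ is real almost everywhere on $[0,1]$. So
$g(0,u)=-1/(\beta_0+\beta_1u)$ is represented by a single atom, which contradicts
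\eqref{eq:limit}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Independent lengths}

We denote the expectation over the lengths by $\EL$, and rescale so that
$\EL L_b=1$. A \emph{discretisation} $L'$ of $L$ is obtained by fixing a finite
partition of $(0,\infty)$ and replacing each $L_b$ by its conditional mean given
the cell that contains it. The $L'_b$ are independent and identically
distributed with mean one. They lie in $[K^{-1},K]$ for some $K$ independent of
$B$, and $\EL\|L-L'\|=\EL|L_1-L_1'|$ can be made arbitrarily small. We write $L^*$
for the discretisation with cells $(0,1]$ and $(1,\infty)$. Its entries are not
constant.

\begin{lemma}\label{lem:avg}
Let $H=H_B$ satisfy $|H(\ell)-H(\ell')|\le C\|\ell-\ell'\|$ on $(0,\infty)^B$, with
$C$ independent of $B$. Then $H(L/\bar L)=\EL H(L)+\oP$. If $H$ is also convex in
each variable, then $\EL H(L)\ge\EL H(L^*)\ge H(\one)$.
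\end{lemma}

\begin{proof}
We have $\|L/\bar L-L\|=|\bar L-1|=\oP$. For any discretisation,
$\EL|H(L)-H(L')|\le C\,\EL|L_1-L_1'|$, and $H(L')$ has variance $O(1/B)$ by the
Efron--Stein inequality. This proves the first claim. The second is Jensen's
inequality, applied to one variable at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}(i)]
By Lemma~\ref{lem:count}, Lemma~\ref{lem:avg} applies to $\E h(Z(s\ell))$ whenever
$h$ is convex and Lipschitz. In particular,
\begin{equation}\label{eq:Gorder}
 G_r(sL/\bar L)\ge\EL G_r(sL^*)+\oP,\qquad \EL G_r(sL^*)\ge G_r(s\one).
\end{equation}
A convex Lipschitz function on $[0,\infty)$ is an affine function plus an
integral of the functions $(\,\cdot-s)_+$ against a finite positive measure.
Since $0\le G_r(s\ell)\le r$, the claim about spacings follows from
Lemma~\ref{lem:palm} and dominated convergence.

Next take $h_T(n)=n^2-(|n|-T)_+^2$, which is convex and Lipschitz. We have
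$0\le n^2-h_T(n)\le|n|^3/T$, and third moments are bounded by
Lemma~\ref{lem:mom}. Letting $T\to\infty$ gives
\begin{equation}\label{eq:Vorder}
 V(sL/\bar L)\ge\EL V(sL^*)+\oP,\qquad \EL V(sL^*)\ge V(s\one).
\end{equation}
This completes the proof, as $V(sL/\bar L)=s^2+\Sigma^2_\lambda(s)$ and
$V(s\one)=s^2+\Sigma^2_\theta(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Lindeberg's method of changing one variable at a time. For a
discretisation $L'$ put
\[
 \ell^{b,u}=\bigl(L'_1,\dots,L'_{b-1},\,1+u(L'_b-1),\,1,\dots,1\bigr).
\]
For smooth $H$, Taylor's formula and $\EL(L_b'-1)=0$ give
\begin{equation}\label{eq:lind}
 \EL H(L')-H(\one)=\sum_b\EL\Bigl[(L_b'-1)^2\int_0^1(1-u)\,
 \partial_{\ell_b}^2H(\ell^{b,u})\,\rmd u\Bigr].
\end{equation}

(a)$\Rightarrow$(b). By \eqref{eq:lind}, Lemma~\ref{lem:deriv} and
Proposition~\ref{prop:main},
\[
 |\EL\Phi_f(L')-\Phi_f(\one)|\le
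 C_fK^2\Bigl(\pi\epsilon+C(K,\epsilon)\sum_b\Omega_b(\one)\Bigr).
\]
The last sum tends to zero by Lemma~\ref{lem:overlap}. Since $\epsilon$ is
arbitrary, the left-hand side tends to zero for every discretisation. The
function $\Phi_f$ is Lipschitz with respect to $\|\cdot\|$, with constant $C_f$.
Hence $\EL\Phi_f(L)-\Phi_f(\one)\to0$, and Lemma~\ref{lem:avg} gives
$\Phi_f(L/\bar L)-\Phi_f(\one)=\oP$. Let $f$ run over a countable set that is dense
in $L^1$. The corresponding characteristic functionals are continuous and
separate points on the compact set of stationary laws of intensity at most one.
This proves (b).

(b)$\Rightarrow$(c). Realise all the length vectors on one probability space.
Every subsequence has a further subsequence along which $\Pi_\theta$ converges to
some $\Pi$, and $\Pi_\lambda\to\Pi$ almost surely. The measures $P^{(r)}_\lambda$ and
$P^{(r)}_\theta$ have mean $r$, so they are tight. By Lemma~\ref{lem:palm}, any weak
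limit point $P$ of either sequence satisfies
$P[\min(\cdot,s)]=r-\E(r-\Pi(0,s])_+$ for all $s$. This determines $P$, and (c)
follows.

(c)$\Rightarrow$(d). Taking $h=\min(\cdot,s)$ gives
$G_r(sL/\bar L)-G_r(s\one)=\oP$ for every $r$. The probability that $Z(s\ell)=r$ is
$(G_{r+1}-2G_r+G_{r-1})(s\ell)$, where the terms with nonpositive index vanish.
So these probabilities agree asymptotically for the two spectra. By the uniform
bound on third moments, so do the variances.

(d)$\Rightarrow$(a). By (d) and \eqref{eq:Vorder},
$\EL V(sL^*)-V(s\one)\to0$ for each $s$. Lemma~\ref{lem:mom} bounds both terms by
$K^2s^2+2K|s|$, which is integrable against $\chi$. Hence
$\EL W(L^*)-W(\one)\to0$. Now use \eqref{eq:lind}, the identity
$\partial_{\ell_b}^2W=2\Omega_b$, and Proposition~\ref{prop:main} with $\ell'=\one$.
They give
\[
 \EL W(L^*)-W(\one)\ge\frac{\EL(L_1^*-1)^2}{C(K,\epsilon)}
 \Bigl(\sum_b\Omega_b(\one)-\pi\epsilon\Bigr).
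\]
So $\limsup\sum_b\Omega_b(\one)\le\pi\epsilon$ for every $\epsilon>0$, and
$\Omega\to0$ by Lemma~\ref{lem:overlap}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rmt}]
If $\Pi_\theta\to\Pi$, then $\Sigma_\theta^2(n)\to\Var\Pi(0,n]$ by
Lemma~\ref{lem:mom}. If $\dist(\Pi_\lambda,\Pi)=\oP$, then in the same way
$\Sigma_\lambda^2(n)=\Var\Pi(0,n]+\oP$, and Theorem~\ref{thm:order}(i) gives
$\limsup\Sigma^2_\theta(n)\le\Var\Pi(0,n]$. In both cases Lemma~\ref{lem:overlap}
yields
\[
 \limsup\Omega\le\frac Cn\Var\Pi(0,n]\qquad\text{for every }n,
\]
so $\Omega\to0$. The same lemma shows that $\mathcal I\to0$ implies $\Omega\to0$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
On a tree every closed walk traverses each bond an even number of times. Then
$F(x+\pi e_b)=F(x)+1$, and the proof of Lemma~\ref{lem:mom} gives
$\Sigma_\lambda^2(s)\le s$. If $\Pi_\theta$ has a Poisson limit, this bound and
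Theorem~\ref{thm:order}(i) imply (d), so $\Pi_\lambda$ has the same limit. We do
not know whether a Poisson limit implies (a) on all graphs.
\end{remark}

\subsection{Arbitrary lengths}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
Write $h(u)=h(0)+h'(0)u+\int_0^\infty(u-s)_+h''(s)\,\rmd s$. By
Lemma~\ref{lem:palm} the difference to be estimated is
$\int_0^\infty(G_r(sL/\bar L)-G_r(s\one))h''(s)\,\rmd s$. Both bounds now follow from
Lemma~\ref{lem:count}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If the graphs are quantum ergodic, Lemma~\ref{lem:count}(ii) gives
$\E|Z(tL/\bar L)-Z(t\one)|\to0$ for every real $t$. The counts of $\Pi_\lambda$ and
$\Pi_\theta$ in finitely many intervals then agree with probability tending to
one, so $\Pi_\lambda\to\Pi$.

For the converse, fix $\epsilon\in(0,1)$ with $(1+\epsilon)/(1-\epsilon)<K$. It is
enough to prove $A(v)\to0$ when $\bar v=0$ and $\max_b|v_b|\le\epsilon$. We
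approximate $\one\pm v$ by rationally independent vectors and use
Lemma~\ref{lem:count}(ii). The hypothesis then gives $\Pi_{\one\pm v}\to\Pi$. By
Lemma~\ref{lem:mom}, the even function
\[
 \Delta(s)=2V(s\one)-V(s(\one+v))-V(s(\one-v))
\]
tends to zero pointwise and satisfies $|\Delta(s)|\le4|s|$.

Let $\nu$ be the finite measure that places mass $\pi^{-2}|c_m|^2$ at
$(\tau,\sigma)=(\kappa|m|,\kappa m\cdot v)$ for each $m$. It is supported in
$|\sigma|\le\tau$. By \eqref{eq:V}, for $R>0$,
\[
 \int_\R\frac{\Delta(s)\,\rmd s}{2\pi(R^2+s^2)}=\frac{D(R)}R,\qquad
 D(R):=\int\rme^{-R\tau}(\cosh R\sigma-1)\,\rmd\nu .
\]
The difference of the kernels for $1$ and for $R$ is $O(s^{-4})$. Dominated
convergence therefore gives $D(1)-D(R)/R\to0$ for fixed $R$. Moreover,
\[
 \rme^{-R\tau}(\cosh R\sigma-1)\le\tfrac12(1-\rme^{-R\tau})^2
 \le\frac CR\int_0^R(1-\cos s\tau)\,\rmd s
\]
with an absolute constant $C$. Thus
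$D(R)\le CR^{-1}\int_0^R\Sigma_\theta^2(s)\,\rmd s$, and
\[
 \limsup D(1)\le\frac C{R^2}\int_0^R\Var\Pi(0,s]\,\rmd s .
\]
By incompressibility the right-hand side tends to zero as $R\to\infty$. Hence
\begin{equation}\label{eq:sigma}
 \int\sigma^2\rme^{-\tau}\,\rmd\nu\to0 .
\end{equation}

Put
$\mu_v=\sum_bv_b\mu_b^{x,\one}=\sum_j\langle\psi_j,v\psi_j\rangle\delta_{-\theta_j/\kappa}$.
Let $f$ be a real Schwartz function with $\hat f$ compactly supported. Since
$\bar v=0$, equations \eqref{eq:cov} and \eqref{eq:sigma} give
$\E\mu_v(f)^2=\frac12\int\sigma^2|\hat f(\tau)|^2\rmd\nu\to0$. Such $f$ are dense in
$L^1$, and $\E|\mu_v(f)|\le\int|f|$ for all $f\in L^1$. So
$\E|\mu_v(0,1/n]|\to0$ for every $n$.

The sum of $|\langle\psi_j,v\psi_j\rangle|$ over the points of $\Pi_\theta$ in
$(0,1/n]$ has mean $A(v)/n$. It equals $|\mu_v(0,1/n]|$ if there is at most one
such point, and it never exceeds their number. Therefore
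\[
 \limsup A(v)\le n\,\E\bigl[\Pi(0,1/n];\ \Pi(0,1/n]\ge2\bigr].
\]
Divide $(0,1]$ into $n$ equal cells. The right-hand side is the mean number of
points of $\Pi$ in $(0,1]$ that share their cell with another point. As $\Pi$ is
simple, it tends to zero when $n\to\infty$.
\end{proof}

\subsection{Star graphs and path graphs}

\begin{proof}[Proof of Theorem~\ref{thm:order}(ii)]
By Lemma~\ref{lem:palm} and \eqref{eq:Gorder}, we have to bound
$\EL G_1(L^*)-G_1(\one)$ from below. For almost every $x$, the points of $\Pi_\ell$
are the zeros of $\sum_a\tan(x_a+\kappa t\ell_a)$; see \cite{BK,BG}. Fix $b$, put
\[
 z_b(t)=\kappa\sum_{a\ne b}\tan(x_a+\kappa t\ell_a),
\]
and let $\gamma(t)$ be a continuous increasing branch of $\arctan(z_b(t)/\kappa)$.
The zeros are the solutions of $x_b+\kappa t\ell_b+\gamma(t)\in\pi\Z$. Averaging
over $x_b$ first, we obtain
\[
 G_1(\ell)=\frac1B\,\E(Y_b-\ell_b)_+,\qquad
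 Y_b=\frac{\pi-\gamma(1)+\gamma(0)}\kappa ,
\]
where $Y_b$ does not depend on $\ell_b$. Changing one length at a time gives
\begin{equation}\label{eq:star}
 \EL G_1(L^*)-G_1(\one)=\frac1B\sum_b\EL\,\E\,J(Y_b),\qquad
 J(y)=\EL(y-L_1^*)_+-(y-1)_+ .
\end{equation}
Here $Y_b$ is computed with $\ell_a=L_a^*\in[K^{-1},K]$ for $a<b$ and $\ell_a=1$ for
$a>b$. The function $J$ is continuous and nonnegative, and $J(1)>0$.

Let $\delta>0$ be small, $R\ge2$, $b\le B/2$, and $B$ large. Define $p>0$ by
$p(1+p)=\frac12$. Consider the event that exactly two terms of $z_b$ have a pole
in $[-R,R]$, that both have index greater than $b$, and that their poles are
within $\delta$ of $-p$ and $1+p$ respectively. The terms are independent, and
the $a$-th has a pole in a given subinterval of length $s$ with probability
$s\ell_a/B$. So the event has probability at least $c(\delta,R,K)>0$. On it, the
two distinguished terms contribute $-2+O(\delta)+o(1)$ to $z_b(0)$ and
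$2+O(\delta)+o(1)$ to $z_b(1)$.

Condition on this event and on the two indices. The other $x_a$ are then
independent and uniform, modulo $\pi$, on $|x_a|<\pi/2-\kappa R\ell_a$. Thus
$\tan x_a$ has mean zero, and $\kappa^2\sec^2(x_a+\kappa t\ell_a)$ has mean at most
$C_K/(BR)$ for $0\le t\le1$. The sum of the remaining terms of $z_b$ therefore has
mean square $O(1/R)$ at $t=0$, and its increase over $[0,1]$ has mean $O(1/R)$. For
large fixed $R$, with conditional probability at least $\frac12$, this sum is at
most $\delta$ in modulus at both endpoints.

In that case $z_b$ has no pole in $[0,1]$ and $z_b(0)<0<z_b(1)$, so
\[
 Y_b=\frac1\kappa\Bigl(\arctan\frac\kappa{|z_b(0)|}
 +\arctan\frac\kappa{z_b(1)}\Bigr)=1+O(\delta)+o(1).
\]
For small $\delta$ this gives $J(Y_b)\ge J(1)/2$. Hence \eqref{eq:star} is bounded
below by a positive constant for large $B$.
\end{proof}

The second example uses the following case of a theorem of Killip and Stoiciu
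\cite[Theorem 1.7(ii) and Section 2]{KSt}. Let $\alpha_k$, $k\ge0$, be independent
and uniformly distributed on the circles $|\alpha_k|=a_k:=(k+2)^{-1/2}$. Let
$\zeta$ be independent of them and uniform on the unit circle. Define
\[
 R_0(z)=z,\qquad R_{k+1}(z)=z\,\frac{R_k(z)-\bar\alpha_k}{1-\alpha_kR_k(z)} .
\]
Then the solutions $t$ of $\zeta R_{B-1}(\rme^{2\pi\rmi t/B})=1$ converge to the GUE
bulk process of intensity one.

\begin{proof}[Proof of Proposition~\ref{prop:path}]
Number the bonds of a path by $k=0,\dots,B-1$, and impose Neumann conditions at
its ends. Between bonds $k$ and $k+1$ place the vertex scattering matrix
\[
 \begin{pmatrix}a_k&\sqrt{1-a_k^2}\\ \sqrt{1-a_k^2}&-a_k\end{pmatrix}.
\]
It is real, symmetric and orthogonal, so it defines self-adjoint matching
conditions. Take the bond phases $x+\kappa t\one$ and put $z=\rme^{2\rmi\kappa t}$.
Up to a factor, there is one wave satisfying the conditions at all vertices to
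the left of bond $k$. Let $T_k$ be the ratio of its arriving and departing
amplitudes at the right end of that bond. Then
\[
 T_0=\rme^{2\rmi x_0}z,\qquad
 T_{k+1}=\rme^{2\rmi x_{k+1}}z\,\frac{T_k-a_k}{1-a_kT_k},
\]
and $t\in\Pi_\theta$ if and only if $T_{B-1}=1$. The variables
$\zeta_k=\rme^{2\rmi(x_0+\dots+x_k)}$ are independent and uniform, and
$T_k=\zeta_kR_k$ with $\alpha_k=a_k\zeta_k$. So $\Pi_\theta$ converges to the GUE
process $\Pi$.

Suppose that $\Pi_\lambda\to\Pi$ for all lengths with $L_{\max}/L_{\min}\le K$. Then
\eqref{eq:sigma} holds for $v_k=\epsilon\cos(2\pi k/B)$ and for
$v_k=\epsilon\sin(2\pi k/B)$. Denote the corresponding variables by $\sigma_1$ and
$\sigma_2$. If $c_m\ne0$, then $m$ is supported on at most $|m|/2$ consecutive
bonds. The angles $2\pi k/B$ of these bonds lie in an arc of length
$\tau=\kappa|m|$. For $\tau\le1$ it follows that
\[
 \sigma_1^2+\sigma_2^2
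 =\epsilon^2\kappa^2\Bigl|\sum_km_k\rme^{2\pi\rmi k/B}\Bigr|^2
 \ge\epsilon^2\tau^2\cos^2\tfrac12 .
\]
Let $f\ne0$ be a real Schwartz function with $\hat f$ supported in $[-1,1]$. By
\eqref{eq:cov} and \eqref{eq:sigma},
$\Var\Pi_\theta(f)=\frac12\int\tau^2|\hat f(\tau)|^2\rmd\nu\to0$. Since
$\Pi_\theta(f)\to\Pi(f)$ in distribution, $\Pi(f)$ is almost surely constant. But the
GUE form factor \cite{Meh} gives
$\Var\Pi(f)=(2\pi)^{-2}\int|\tau||\hat f(\tau)|^2\rmd\tau>0$, a contradiction.
\end{proof}

\end{document}
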